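\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\hl}{{\mathfrak h}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\HL}{{\mathfrak M}}
\newcommand{\bmo}{{\mathfrak{bmo}}}
\newcommand{\BMO}{{\mathit{BMO}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The endpoint div-curl lemma]{The endpoint div-curl lemma\\ by Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonami, Feuto and Grellier that the wedge product of two closed forms on $\bR^n$, with coefficients in $\cH^1$ and in $\bmo$, lies in a weighted Hardy-Orlicz space. We extend both forms by convolution to closed forms on the upper half-space and apply Stokes' formula. The same argument gives the known sharper version with $\BMO$ and $\cH^{\log}$.
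\end{abstract}
\maketitle

\section{Introduction}

Coifman, Lions, Meyer and Semmes \cite{CLMS} showed that the cancellation behind the div-curl lemma of Murat and Tartar can be measured in Hardy spaces. If $F\in\cH^p$ is a curl free vector field on $\bR^n$ and $G\in\cH^q$ is divergence free, with $p$ and $q$ finite and $\frac1\rho:=\frac1p+\frac1q<1+\frac1n$, then $F\cdot G$ belongs to $\cH^\rho$. For $p=1$ one may also take $G$ bounded, see \cite{ART}.

We are concerned with the case when $G$ is only of bounded mean oscillation. Bonami, Iwaniec, Jones and Zinsmeister \cite{BIJZ} defined the product of a function of $\cH^1$ and a function of $\BMO$ as a distribution. They proved that it lies in $L^1+\cH^\Phi_\omega$, where $\cH^\Phi_\omega$ is the weighted Hardy-Orlicz space given by
\[
\Phi(\tau):=\frac{\tau}{\log(e+\tau)},\qquad \omega(x):=\frac1{\log(e+|x|)}.
\]
The main theorem of Bonami, Feuto and Grellier \cite[Theorems 1.2 and 5.2]{BFG} says that a div-curl product has no $L^1$ part when its second factor is in $\bmo$. This is the space of those $b\in\BMO$ for which the means of $|b|$ on balls of measure at least $1$ are bounded. Bonami, Grellier and Ky \cite{BGK} later replaced $\bmo$ by $\BMO$, and $\cH^\Phi_\omega$ by the smaller space $\cH^{\log}$ given by
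\[
\theta(x,\tau):=\frac{\tau}{\log(e+|x|)+\log(e+\tau)}.
\]
We prove both results at once. Let $b_\bB$ be the mean of $b$ on the unit ball and put $\|b\|_{\BMO^+}:=\|b\|_{\BMO}+|b_\bB|$, so that $\|b\|_{\BMO^+}\leq C\|b\|_{\bmo}$.

\begin{thm}\label{fields}
Let $F\in\cH^1(\bR^n,\bR^n)$ and $G\in\BMO(\bR^n,\bR^n)$. If one of these fields is curl free and the other one is divergence free, then
\[
\|F\cdot G\|_{\cH^\Phi_\omega}+\|F\cdot G\|_{\cH^{\log}}\leq C\|F\|_{\cH^1}\|G\|_{\BMO^+}.
\]
\end{thm}

As in \cite{BFG}, we work with the wedge product of closed forms of degrees $\ell$ and $n-\ell$. Theorem \ref{fields} corresponds to the cases $\ell=1$ and $\ell=n-1$ of Theorem \ref{main} below. The $\cH^{\log}$ estimate for forms is due to Bonami, Feuto, Grellier and Ky \cite{BFGK}, so our contribution is the proof and not the statement.

We know of two earlier proofs. The one in \cite{BFG} uses a grand maximal function with Sobolev test forms, which is estimated through the atomic decomposition. It then needs to solve a boundary value problem for $d$ in a ball, with $W^{1,q}$ estimates. The one in \cite{BGK,BFGK} splits the product into wavelet paraproducts, estimates these on atoms, and recovers the cancellation by means of Riesz transforms. Later extensions, such as \cite{ZYY} and the recent \cite{ZF}, also rely on wavelets.

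Our proof uses no atoms, wavelets or singular integrals, and no equation has to be solved. A closed form $f$ has an explicit closed extension $\wt f$ to the half-space, whose coefficients are convolutions of those of $f$ with bump functions. By Stokes' formula, a smooth average of $f\wedge g$ on a ball is bounded by the mean of $|\wt f|\,|\wt g|$ on the cylinder above this ball. This is the only use of cancellation. The mean is then estimated with three classical results on scalar functions: the nontangential maximal inequality in $\cH^1$, the Hardy-Littlewood maximal theorem and the John-Nirenberg inequality. The duality between $\cH^1$ and $\BMO$ appears only because it defines the product.

Several ideas are borrowed. Integration by parts in the half-space was applied to Jacobians and div-curl products by Chanillo \cite{Ch}, Brezis and Nguyen \cite{BN}, and Lenzmann and Schikorra \cite{LS}. The closest argument is that of \cite[Section 3]{LS}, where primitives of the two forms are extended harmonically and exponents in $(1,\infty)$ are treated through trace inequalities. We extend the forms themselves, by a local formula which is the homotopy behind de Rham's regularization \cite{dR}, and we obtain pointwise bounds. Lemma \ref{slice} is a local version of a classical argument of Hardy and Littlewood on integral means, see also \cite{FS}. The idea of controlling the means of the $\BMO$ factor by a maximal function in the exponential class comes from \cite{BFG}, and our last step is a variant of the generalized H\"older inequality of \cite{BIJZ,BGK}.

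\medskip

Section 2 contains what we need about maximal functions. The extension is defined in Section 3, and Stokes' formula is applied in Section 4. The main theorem and its local version are proved in Section 5.

\medskip

We assume throughout that $n\geq2$ and $1\leq\ell\leq n-1$. Constants $C$ depend only on $n$, on the exponents, and on the function $\varphi$ fixed below. We write $|B|$ for the measure of a ball $B$ and $u_B$ for the mean of $u$ on $B$.

\section{Some facts about Hardy spaces and maximal functions}

Let $\varphi$ be a smooth function of integral $1$, supported in the unit ball $\bB$. For any function $\psi$ we write $\psi_t(x):=t^{-n}\psi(x/t)$. The Hardy space $\cH^p$, $0<p\leq1$, consists of the tempered distributions $f$ for which
\[
\M f:=\sup_{t>0}|f*\varphi_t|
\]
is in $L^p$, and $\|f\|_{\cH^p}:=\|\M f\|_{L^p}$. The space $\cH^1$ embeds into $L^1$. We denote by $\HL$ the centered Hardy-Littlewood maximal operator, which is bounded on $L^q$ for $1<q\leq\infty$.

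For $U$ continuous on $\bR^{n+1}_+:=\bR^n\times(0,\infty)$, let
\[
U^*(x):=\sup\{|U(y,s)|:\ |y-x|<s\}.
\]
By the theorem of Fefferman and Stein (\cite{FS}, or \cite[Chapter III, \S1]{St}), for every Schwartz function $\psi$,
\begin{equation}\label{fs}
\|U^*\|_{L^p}\leq C_\psi\|f\|_{\cH^p}\qquad\text{when } U(y,s)=f*\psi_s(y).
\end{equation}

The mean of $|U(\cdot,s)|$ on a ball centered at $x$ is at most $\HL(U^*)(x)$, but $\HL$ is not bounded on $L^1$. The next lemma lowers the exponent, at the cost of a negative power of $s$.

\begin{lem}\label{slice}
Let $0<r<1$, $x\in\bR^n$, $t>0$, and put
\begin{equation}\label{defA}
A(x,t):=\Big(\frac1{|B(x,2t)|}\int_{B(x,2t)}(U^*)^r\Big)^{1/r}.
\end{equation}
Then, for $0<s<t$,
\[
\frac1{t^n}\int_{B(x,t)}|U(y,s)|\,dy\leq C\Big(\frac ts\Big)^{n(\frac1r-1)}A(x,t).
\]
\end{lem}

\begin{proof}
Let $y\in B(x,t)$. We have $U^*\geq|U(y,s)|$ on the ball $B(y,s)$, which is contained in $B(x,2t)$. Hence $|U(y,s)|\leq(2t/s)^{n/r}A(x,t)$. Since also $|U(y,s)|\leq U^*(y)$, we get
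\[
|U(y,s)|\leq U^*(y)^r\,\big((2t/s)^{n/r}A(x,t)\big)^{1-r}.
\]
It remains to integrate over $y\in B(x,t)$.
\end{proof}

\section{Extension of differential forms}

A form of degree $k$ on $\bR^n$ is written $u=\sum_Iu_I\,dy^I$. It takes its values in the space $\Lambda^k$ of alternating $k$-linear forms, and $|u|$ is its Euclidean norm. Convolutions, means and function spaces are understood coefficient by coefficient, and $n$-forms are identified with functions. We call $u$ closed if $du=0$ in the sense of distributions. If $\iota_j$ denotes the interior product with the $j$-th basis vector, Cartan's formula reads
\begin{equation}\label{cartan}
d\iota_ju+\iota_jdu=\partial_ju.
\end{equation}

\begin{defn}
Let $\varphi^j(z):=z_j\varphi(z)$. The extension of a locally integrable $k$-form $u$ is the smooth $k$-form on $\bR^{n+1}_+$ given by
\[
\wt u(y,s):=u*\varphi_s(y)-ds\wedge\sum_{j=1}^n(\iota_ju)*\varphi^j_s(y).
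\]
\end{defn}

This is the average, with respect to $\varphi(z)\,dz$, of the pull-backs of $u$ by the maps $(y,s)\mapsto y-sz$. That explains the following lemma, which we check directly.

\begin{lem}\label{closed}
If $u$ is closed, then $\wt u$ is closed.
\end{lem}

\begin{proof}
Let $D=d+ds\wedge\partial_s$ be the exterior derivative of $\bR^{n+1}_+$. Differentiating $s^{-n}\varphi(y/s)$ gives $\partial_s\varphi_s=-\sum_j\partial_j(\varphi^j_s)$. Therefore
\[
D\wt u=(du)*\varphi_s+ds\wedge\sum_{j=1}^n(d\iota_ju-\partial_ju)*\varphi^j_s,
\]
and this vanishes by \eqref{cartan}.
\end{proof}

Two size estimates follow from the definition. The first one is \eqref{fs} for $\psi=\varphi,\varphi^1,\dots,\varphi^n$, and the second one holds because these functions are bounded and supported in $\bB$:
\begin{equation}\label{size}
\|(\wt u)^*\|_{L^p}\leq C\|u\|_{\cH^p},\qquad |\wt u(y,s)|\leq C\,|u|_{B(y,s)}.
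\end{equation}

\section{Wedge products}

The div-curl cancellation is contained in the following inequality.

\begin{lem}\label{stokes}
Let $f$ and $g$ be closed locally integrable forms of degrees $\ell$ and $n-\ell$. Assume that $(f*\varphi_\eps)\wedge(g*\varphi_\eps)$ tends to $T$ in $\mathcal D'(\bR^n)$ as $\eps\to0$. Then, for all $x\in\bR^n$ and $t>0$,
\begin{equation}\label{key}
|T*\varphi_t(x)|\leq\frac C{t^{n+1}}\int_0^t\int_{B(x,t)}|\wt f(y,s)|\,|\wt g(y,s)|\,dy\,ds.
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi(y,s):=(1-s/t)\,\varphi_t(x-y)$ for $0\leq s\leq t$. This function vanishes for $s=t$ and for $y\notin B(x,t)$, and $|D\Psi|\leq Ct^{-n-1}$. By Lemma \ref{closed},
\[
D(\Psi\,\wt f\wedge\wt g)=D\Psi\wedge\wt f\wedge\wt g.
\]
The terms containing $ds$ restrict to zero on the hyperplane $s=\eps$. So Stokes' formula on $\bR^n\times[\eps,t]$ gives
\[
\Big|\int_{\bR^n}\Psi(\cdot,\eps)\,(f*\varphi_\eps)\wedge(g*\varphi_\eps)\Big|
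=\Big|\int_{B(x,t)\times[\eps,t]}D\Psi\wedge\wt f\wedge\wt g\,\Big|.
\]
The right hand side is bounded by that of \eqref{key}, and the left hand side tends to $|T*\varphi_t(x)|$ as $\eps\to0$.
\end{proof}

As a first application, which is not needed in Section 5, we recover the estimates of \cite[Theorems 1.1 and 4.1]{BFG} in the range $\rho>\frac n{n+1}$.

\begin{thm}\label{lq}
Let $0<p\leq1<q\leq\infty$ with $\frac1\rho:=\frac1p+\frac1q<1+\frac1n$, and let $q'$ be the conjugate exponent of $q$. If $f\in(\cH^p\cap L^{q'})(\bR^n,\Lambda^\ell)$ and $g\in L^q(\bR^n,\Lambda^{n-\ell})$ are closed, then
\[
\|f\wedge g\|_{\cH^\rho}\leq C\|f\|_{\cH^p}\|g\|_{L^q}.
\]
\end{thm}

\begin{proof}
The regularized products tend to $f\wedge g$ in $L^1$, so \eqref{key} holds with $T=f\wedge g$. Choose $\frac n{n+1}<r<\rho$ and apply Lemma \ref{slice} to $U=|\wt f|\,|\wt g|$. Since $n(\frac1r-1)<1$, the integral in $s$ converges, and $\M(f\wedge g)\leq C\,\HL((U^*)^r)^{1/r}$. By \eqref{size}, $U^*\leq C(\wt f)^*\,\HL(|g|)$. The result follows from the maximal theorem in $L^{\rho/r}$ and $L^q$, H\"older's inequality and \eqref{size}.
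\end{proof}

\section{$\BMO$ estimates}

We begin with the definitions. For a tempered distribution $T$, put
\[
\|T\|_{\cH^{\log}}:=\inf\Big\{\lambda>0:\ \int_{\bR^n}\theta\big(x,\M T(x)/\lambda\big)\,dx\leq1\Big\}.
\]
The quasi-norm of $\cH^\Phi_\omega$ is defined in the same way, with $\Phi(\tau)\omega(x)$ in place of $\theta(x,\tau)$. Since $\alpha+\beta\leq2\alpha\beta$ for $\alpha,\beta\geq1$, we have
\begin{equation}\label{compare}
\Phi(\tau)\omega(x)\leq2\theta(x,\tau).
\end{equation}

Let $\|b\|_{\BMO}:=\sup_B|b-b_B|_B$. We use two standard properties of a function, or a form, with $\|b\|_{\BMO}\leq1$ (see \cite[Chapter IV, \S1]{St}). If $B'\subset B$ are balls of radii $s$ and $t$, then successive doublings of $B'$ give
\begin{equation}\label{chain}
|b_{B'}-b_B|\leq C\log(et/s).
\end{equation}
The John-Nirenberg inequality says that, for some $c_0>0$ and all balls $B$,
\begin{equation}\label{jn}
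\int_Be^{c_0|b-b_B|}\leq C|B|.
\end{equation}

Bounded functions $a$ with compact support and integral zero are dense in $\cH^1$, and the duality bracket $\langle a,b\rangle$ between $\cH^1$ and $\BMO$ is the continuous extension of $\int ab$ from this class \cite[Chapter IV, \S1]{St}. Following \cite{BIJZ,BFG}, the product of $a\in\cH^1$ and $b\in\BMO$ is the distribution $\psi\mapsto\langle a,\psi b\rangle$. This definition rests on the fact that, for Schwartz functions $\psi$,
\begin{equation}\label{mult}
\|\psi b\|_{\BMO}\leq C_\psi\|b\|_{\BMO^+},
\end{equation}
see \cite{NY,BIJZ}. Wedge products are defined from the products of the coefficients.

\medskip

We can now state the main theorem. Since $\|g\|_{\BMO^+}\leq C\|g\|_{\bmo}$, it contains \cite[Theorem 5.2]{BFG}.

\begin{thm}\label{main}
Let $f\in\cH^1(\bR^n,\Lambda^\ell)$ and $g\in\BMO(\bR^n,\Lambda^{n-\ell})$ be closed. Then
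\[
\|f\wedge g\|_{\cH^\Phi_\omega}+\|f\wedge g\|_{\cH^{\log}}\leq C\|f\|_{\cH^1}\|g\|_{\BMO^+}.
\]
\end{thm}

We need two lemmas, in which closedness plays no role. The first one shows that \eqref{key} holds with $T=f\wedge g$.

\begin{lem}\label{limit}
If $a\in\cH^1$ and $b\in\BMO$, then $(a*\varphi_\eps)(b*\varphi_\eps)$ tends to $ab$ in $\mathcal D'(\bR^n)$ as $\eps\to0$.
\end{lem}

\begin{proof}
Fix $b$ and $\psi\in\mathcal C^\infty_c(\bR^n)$. For $\eps\leq1$, convolution with $\varphi_\eps$ is uniformly bounded on $\cH^1$ and on $\BMO^+$. So, by \eqref{mult}, the linear forms
\[
a\longmapsto\int\psi\,(a*\varphi_\eps)(b*\varphi_\eps)=\langle a*\varphi_\eps,\psi\,(b*\varphi_\eps)\rangle
\]
are uniformly bounded on $\cH^1$. It is therefore enough to prove that they converge to $\langle a,\psi b\rangle$ for $a$ in the dense class above. This holds because, for such $a$, we have $a*\varphi_\eps\to a$ and $\psi\,(b*\varphi_\eps)\to\psi b$ in $L^2$.
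\end{proof}

The second lemma bounds the means of $g$ in terms of the logarithm of an integrable function.

\begin{lem}\label{means}
If $\|g\|_{\BMO^+}\leq1$, there is a function $v\geq0$ with $\|v\|_{L^1}\leq C$ such that, for all $x\in\bR^n$ and $t>0$,
\[
|g_{B(x,t)}|\leq C\log\big(e+|x|+t+v(x)\big).
\]
\end{lem}

\begin{proof}
By \eqref{chain}, $|g_{B(0,2^j)}|\leq C(1+j)$ for $j\geq0$. Hence \eqref{jn} gives $\int_{B(0,2^j)}e^{2c|g|}\leq C2^{j(n+1/2)}$ for a small constant $c>0$. Summing over dyadic annuli, we see that
\[
k(y):=e^{c|g(y)|}(e+|y|)^{-n}
\]
satisfies $\|k\|_{L^2}\leq C$. By Jensen's inequality,
\[
e^{c|g_{B(x,t)}|}\leq\big(e^{c|g|}\big)_{B(x,t)}\leq(e+|x|+t)^n\,\HL k(x).
\]
We take $v:=(\HL k)^2$ and use the maximal theorem in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity we may assume that $\|f\|_{\cH^1}=\|g\|_{\BMO^+}=1$. Let $r:=\frac{2n}{2n+1}$, so that $n(\frac1r-1)=\frac12$. Define $A(x,t)$ by \eqref{defA} with $U=|\wt f|$, and put $w:=\HL((U^*)^r)^{1/r}$. By \eqref{size} we have $\|U^*\|_{L^1}\leq C$. The maximal theorem in $L^{1/r}$ and H\"older's inequality then give
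\begin{equation}\label{boundA}
\|w\|_{L^1}\leq C,\qquad A(x,t)\leq\min\{w(x),\,Ct^{-n}\}.
\end{equation}
For $y\in B(x,t)$ and $0<s<t$, it follows from \eqref{size} and \eqref{chain} that
\[
|\wt g(y,s)|\leq C\big(1+|g_{B(y,s)}|\big)\leq C\big(1+|g_{B(x,2t)}|\big)\log(et/s).
\]
We insert this bound in \eqref{key} and integrate $|\wt f|$ in $y$ by Lemma \ref{slice}. Since
\[
\frac1t\int_0^t\Big(\frac ts\Big)^{1/2}\log\frac{et}s\,ds
\]
is a finite constant, we obtain
\begin{equation}\label{scale}
|(f\wedge g)*\varphi_t(x)|\leq C A(x,t)\big(1+|g_{B(x,2t)}|\big).
\end{equation}

Next we take the supremum in $t$. Let $v$ be given by Lemma \ref{means}. Fix $x$ such that $v(x)$ and $w(x)$ are finite, and put $R:=e+|x|+v(x)$. The right hand side of \eqref{scale} is at most $CA(x,t)\log(R+t)$. By \eqref{boundA}, this is bounded by $Cw(x)\log R$ when $t\leq R^2$. When $t>R^2$ it is bounded by
\[
Ct^{-n}\log(2t)\leq Ct^{-(n+1)/2}\leq C(e+|x|)^{-n-1},
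\]
because $n\geq2$. Now let
\begin{align*}
h(x)&:=v(x)+w(x)+(e+|x|)^{-n-1},\\
L(x,\tau)&:=\log(e+|x|)+\log(e+\tau).
\end{align*}
Since $\log R\leq L(x,h(x))$, we have proved that, for some constant $C_0\geq1$,
\begin{equation}\label{pointwise}
\M(f\wedge g)(x)\leq C_0\,h(x)\,L(x,h(x))\quad\text{a.e.},\qquad\|h\|_{L^1}\leq C_0.
\end{equation}

It remains to integrate. Let $K:=2C_0^2$ and $\tau(x):=K^{-2}\M(f\wedge g)(x)$. We claim that
\[
\theta(x,\tau)=\frac{\tau}{L(x,\tau)}\leq\frac{C_0h}K\quad\text{a.e.}
\]
This is clear where $\tau\leq h/K$. Elsewhere $L(x,h)\leq L(x,K\tau)\leq KL(x,\tau)$, and the claim follows from \eqref{pointwise}. Thus $\int\theta(x,\tau(x))\,dx\leq\frac12$. In view of \eqref{compare}, both quasi-norms of $f\wedge g$ are at most $K^2$.
\end{proof}

The estimate at scale $t$ only involves heights $s<t$. For this reason the proof also gives the local result \cite[Theorem 5.4]{BFG}. The spaces $\hl^1$, $\hl^\Phi_\omega$ and $\hl^{\log}$ are defined by restricting the supremum in $\M$ to $t<1$.

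\begin{thm}\label{local}
Let $f\in\hl^1(\bR^n,\Lambda^\ell)$ and $g\in\BMO(\bR^n,\Lambda^{n-\ell})$ be closed. Then
\[
\|f\wedge g\|_{\hl^\Phi_\omega}+\|f\wedge g\|_{\hl^{\log}}\leq C\|f\|_{\hl^1}\|g\|_{\BMO^+}.
\]
\end{thm}

\begin{proof}
Restrict the supremum defining $U^*$ to $s<1$. By \cite{G}, inequality \eqref{fs} then holds with $p=1$ and the norm of $\hl^1$. Moreover $\hl^1$ embeds into $L^1$, bounded compactly supported functions are dense in it, and its dual is $\bmo$. The product is defined through this duality: since $\|\psi b\|_{L^1}\leq C_\psi\|b\|_{\BMO^+}$, inequality \eqref{mult} holds with $\|\psi b\|_{\bmo}$ on the left. The proof of Lemma \ref{limit} is unchanged, and so are those of Lemma \ref{slice} and Theorem \ref{main} for $t<1$.
\end{proof}

\end{document}
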